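\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\e{{\rm e}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathcal{Z}}
\def\T{\mathsf{T}}
\def\D{\mathsf{D}}
\def\s{\mathsf{s}}
\def\g{\mathsf{g}}
\def\M{\mathrm{M}}
\def\la{\langle}
\def\ra{\rangle}
\def\ind{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{proposition}{section}
\numberwithin{equation}{section}

\title[A modulation invariant trace theorem]{A trace theorem for the modulation invariant\\ Carleson embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
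Di Plinio and Ou proved that the wave packet transform of $f\in L^p(\R)$, $1<p<2$, belongs to outer $L^q$ for $q>p'$, once the tents over a level set of a maximal function are removed. We replace this inequality by a two-sided estimate. For every $2<q\le\infty$ and every countable union $E$ of generalized tents, the outer $L^q$ norm of the wave packet transform outside $E$ is comparable to the ordinary $L^q$ norm of its trace on the boundary of $E$, with constants independent of $E$. When $E$ does not depend on the frequency, we compute this norm in terms of local Fourier transforms of $f$. This identifies the smallest possible exceptional set and the exact range of exponents. The proof rests on a divergence identity in the space of wave packet parameters, and uses no multi-frequency Calder\'on--Zygmund decomposition.
\end{abstract}
\maketitle

\section{Introduction}

The object of this article is the \emph{wave packet transform}
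\begin{equation}\label{defF}
F_\phi(f)(z)=\int_\R f\phi_z,\qquad \phi_z(x)=\frac{\e^{i\eta(u-x)}}{t}\,\phi\Big(\frac{u-x}{t}\Big),
\end{equation}
where $z=(u,t,\eta)\in\Z:=\R\times(0,\infty)\times\R$ and the window $\phi$ is a Schwartz function with Fourier support near the origin. Each scale $t$ carries a full copy of the information in $f$, so that Lebesgue norms on $\Z$ are not suited to $F_\phi(f)$. Do and Thiele \cite{DT} measured it instead in outer $L^q$ spaces generated by tents, and proved
\begin{equation}\label{DT}
\|F_\phi(f)\|_{L^q(\s)}\le C_{q,\phi}\|f\|_q,\qquad 2<q\le\infty,
\end{equation}
with weak type at $q=2$. Together with an outer H\"older inequality, \eqref{DT} gives the bounds of Lacey and Thiele \cite{LT1} for the bilinear Hilbert transform in the local $L^2$ range.

To reach the larger range of \cite{LT2}, Di Plinio and Ou removed an exceptional set. Let $1<p<2$, and let $E_{f,\lambda,p}$ be the union of the sets $\T(3I)\times\R$, where $\T(3I)$ is the tent over $3I$ and $I$ runs over the maximal dyadic intervals in $\{\M_p(\M f)>\lambda\|f\|_p\}$. Their main result \cite[Theorem 1]{DO} is
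\begin{equation}\label{DO}
\|F_\phi(f)\ind_{\Z\setminus E_{f,\lambda,p}}\|_{L^q(\s)}\le C_{p,q,\phi}\,\lambda^{1-\frac pq}\|f\|_p,\qquad p'<q\le\infty .
\end{equation}
This estimate underlies the sparse bounds of \cite{CDO}, and was recast by Uraltsev \cite{U} as an embedding into iterated outer spaces. Amenta and Uraltsev \cite{AU2} proved the iterated embedding by interpolation with an endpoint free of cancellation, also for Banach-valued functions. Di Plinio and Fragkos \cite{DF} obtained a localized version with controlled constants as $p\to1$, and Uraltsev and Warchalski \cite{UW} obtained versions suited to uniform bounds. Forest estimates with no loss at the critical exponent are the key to the weak $L^{2/3}$ bounds of Di Plinio \cite{DP1} and Hu \cite{Hu}. All of these are upper bounds in terms of Lebesgue norms or averages of $f$.

We determine what the left hand side of \eqref{DO} actually measures. The exceptional set $E$ may be \emph{any} countable union of generalized tents; it may depend on the frequency and need not be related to $f$. Such a set is the region below a graph $t=\tau(u,\eta)$. Our main result, Theorem \ref{trace}, says that
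\begin{equation}\label{loose}
\|F_\phi(f)\ind_{\Z\setminus E}\|_{L^q(\s)}\sim\|\Tr_Ef\|_{L^q(\partial E)},\qquad 2<q\le\infty,
\end{equation}
uniformly in $E$. On the right is an ordinary Lebesgue norm of the largest wave packet coefficient at each point of the graph. Thus wave packet transforms obey a maximum principle: their values on a two-dimensional boundary control all tents above it. We also evaluate the left hand side for $q\le2$. To our knowledge, no characterization of this kind was previously available.

For sets $E$ of the type used in \eqref{DO}, the norm is an explicit sum of local Fourier--Lebesgue norms of $f$ (Theorem \ref{whitney}). This gives a necessary and sufficient condition on the exceptional set, and a characterization of the iterated norms of \cite{U} (Theorem \ref{optimal}). Estimate \eqref{DO} is then a consequence of the Hausdorff--Young inequality, which in fact yields the exact range of a three-parameter family of embeddings (Theorem \ref{range}). We do not address uniformity in the geometric parameters of the tents, or Banach-valued functions.

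Several ideas come from earlier work. The covering and $TT^*$ arguments for single wave packets are those of \cite{LT1,DT}. Lipschitz boundaries of unions of tents, and differential relations between wave packet transforms, are used in \cite{UW}. The splitting of $f$ in the proof of Theorem \ref{whitney} is a real variable form of the interpolation idea in \cite{AU2}. The principle that single tile coefficients suffice to control trees is classical in the Walsh model, and was carried to the Fourier setting by Di Plinio \cite{DP2}. Proposition \ref{size} is an outer measure form of it, which we prove by the Green's theorem method of \cite{BG,FS}. In the Walsh model, $\ell^q$ bounds for disjoint tiles \cite{AU1,CJOW} exploit exact changes of tiling. Our substitute for these is a reproducing formula on $\partial E$, Lemma \ref{repro}, which is the main new tool.

\subsection*{Notation}
We write $\widehat f(\xi)=\int f(x)\e^{-ix\xi}\,\d x$, $\la f,g\ra=\int f\bar g$ and $\la x\ra=1+|x|$. An interval $I$ has center $c(I)$, and $aI$ is its concentric dilate. We set $\|f\|_{p,I}=(|I|^{-1}\int_I|f|^p)^{1/p}$ and $\M_pf(x)=\sup_{I\ni x}\|f\|_{p,I}$, the supremum being over open intervals; $\M=\M_1$. Points of $\Z$ are written $z=(u,t,\eta)$, $z'=(u',t',\eta')$ and so on, and $\d z=\d u\,\d t\,\d\eta$. Throughout, $\eps=2^{-8}$ and $f\in L^1(\R)+L^\infty(\R)$. Unless otherwise indicated, constants depend only on the parameters $\alpha,\beta,\delta,\phi$ and the bump $\gamma$ fixed below. In particular they do not depend on $f$, $E$ or the exponents.

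\section{Main results}

\subsection{Outer $L^q$ spaces from generalized tents}
We use the spaces of \cite{DT,DO}. Fix $0<\alpha\le1$, $|\beta|<\frac34$ and $0<\delta\le2^{-8}$. For an interval $I$ and $\xi\in\R$ let
\begin{align*}
\T(I)&=\{(u,t):0<t<|I|-|u-c(I)|\},\\
\T(I,\xi)&=\{z\in\Z:(u,t)\in\T(I),\ |\alpha t(\eta-\xi)+\beta|\le1\}.
\end{align*}
The sets $\T(I,\xi)$ are called \emph{tents}. The outer measure $\mu(U)$ of $U\subset\Z$ is the infimum of $\sum_n|I_n|$ over the countable covers of $U$ by tents $\T(I_n,\xi_n)$. The size of a Borel function $F$ on $\T=\T(I,\xi)$ is
\[
\s(F)(\T)=\Big(\frac1{|I|}\int_{\T\cap\{t|\eta-\xi|>\delta\}}|F|^2\,\d z\Big)^{\frac12}+\sup_{\T}|F| .
\]
Set $\|F\|_{L^\infty(\s)}=\sup_\T\s(F)(\T)$, and let $\mu(\s(F)>\lambda)$ be the infimum of $\mu(U)$ over the Borel sets $U$ with $\|F\ind_{\Z\setminus U}\|_{L^\infty(\s)}\le\lambda$. Every such $U$ contains $\{|F|>\lambda\}$, whence
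\begin{equation}\label{levels}
\mu(\{|F|>\lambda\})\le\mu(\s(F)>\lambda).
\end{equation}
For $0<q<\infty$ and $0<r\le\infty$ define
\[
\|F\|_{L^{q,r}(\s)}=\big\|\lambda\,\mu(\s(F)>\lambda)^{\frac1q}\big\|_{L^r((0,\infty),\,q\,\d\lambda/\lambda)},\qquad L^q(\s)=L^{q,q}(\s).
\]
Finally, fix a nonzero Schwartz window $\phi$ with $\supp\widehat\phi\subset[-\frac\delta2,\frac\delta2]$.

\subsection{A trace theorem outside unions of tents}
A \emph{tent set} is a countable, possibly empty, union $E$ of tents. Its \emph{height} and \emph{base} are
\[
\tau(u,\eta)=\sup\{t:(u,t,\eta)\in E\}\in[0,\infty],\qquad\Omega=\{u:\tau(u,0)>0\},
\]
with $\sup\emptyset=0$. We shall see that $\tau(u,\eta)=0$ exactly when $u\notin\Omega$. The \emph{boundary} $\partial E$ is the disjoint union of two measure spaces,
\[
\Gamma=\{(u,\eta):0<\tau(u,\eta)<\infty\}\ \text{ with }\ \d\varsigma=\tau\,\d u\,\d\eta,\qquad \R\setminus\Omega\ \text{ with }\ \d\varsigma=\d u .
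\]
Let $\Phi_n$ be the class of Schwartz functions $\psi$ with $\supp\widehat\psi\subset[-\eps,\eps]$ and $|\psi(x)|\le\la x\ra^{-n}$. Set $F_n^*(f)=\sup_{\psi\in\Phi_n}|F_\psi(f)|$, a lower semicontinuous function on $\Z$. The \emph{trace} of $f$ is
\[
\Tr_Ef(u,\eta)=F_4^*(f)(u,\tau(u,\eta),\eta)\ \text{ on }\Gamma,\qquad\Tr_Ef(u)=|f(u)|\ \text{ on }\R\setminus\Omega .
\]
We write $c_q=(\frac q{q-2})^{1/q}$ and $c_\infty=1$.

\begin{theorem}\label{trace}
For every tent set $E$ and every $2<q\le\infty$,
\begin{equation}\label{main}
\|\Tr_Ef\|_{L^q(\partial E)}\lesssim\|F_\phi(f)\ind_{\Z\setminus E}\|_{L^q(\s)}\lesssim c_q\|\Tr_Ef\|_{L^q(\partial E)} .
\end{equation}
The same equivalence holds for the $L^{q,r}$ quasinorms, $2<q<\infty$, $0<r\le\infty$, with constants depending also on $q,r$. If $f$ is bounded, then for all $\lambda>0$
\begin{equation}\label{distr}
\mu\big(\s(F_\phi(f)\ind_{\Z\setminus E})>C\lambda\big)\lesssim\frac1{\lambda^2}\int_{\{\Tr_Ef>\lambda\}}(\Tr_Ef)^2\,\d\varsigma .
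\end{equation}
\end{theorem}

For $E=\emptyset$, \eqref{main} is \eqref{DT} and its converse. For $E=\{t<1\}$ the trace norm is a modulation space norm, and for $E=\bigcup_n\T((-n,n),0)$ it is a norm of Besov type. Two general consequences are worth noting. Up to constants, the outer norm does not depend on the window, and the trace norm decreases when $E$ grows.

For $q\le2$ the answer is of a different nature.

\begin{proposition}\label{small}
Let $E$ be a tent set, $\Xi=\{\eta:\tau(0,\eta)<\infty\}$, $f\in L^1(\R)$ and $F=F_\phi(f)\ind_{\Z\setminus E}$. Then
\[
\|\widehat f\ind_\Xi\|_2^2\lesssim\liminf_{\lambda\to0}\lambda^2\mu(\s(F)>\lambda)\le\|F\|_{L^{2,\infty}(\s)}^2\lesssim\|\widehat f\ind_\Xi\|_2^2 .
\]
Hence, if $q<2$, or if $q=2$ and $r<\infty$, then $\|F\|_{L^{q,r}(\s)}=\infty$ unless $F\equiv0$.
\end{proposition}

Taking $E=\emptyset$ and a fixed Schwartz function $f\ne0$, we see that the range $q>2$ in \eqref{main} and the growth $c_q\sim(q-2)^{-1/2}$ as $q\to2$ are both optimal.

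\subsection{Carleson embeddings below local $L^2$}
For an open set $\Omega\subsetneq\R$ let
\[
d(u)=\dist(u,\R\setminus\Omega),\qquad E_\Omega=\{z\in\Z:t<d(u)\},
\]
and let $E_\R=\Z$. The set $E_\Omega$ is a tent set with height $d$ and base $\Omega$. Let $\mathcal W$ be the family of maximal dyadic intervals $L$ with $\dist(L,\R\setminus\Omega)\ge2|L|$. These partition $\Omega$, and $\dist(L,\R\setminus\Omega)<5|L|$. Therefore
\begin{equation}\label{whit}
|L|\le d\le7|L|\ \text{ on }2L,\qquad 12L\not\subset\Omega,
\end{equation}
and the intervals $2L$ have bounded overlap. Fix $\gamma\in C_c^\infty(-1,1)$ with $\ind_{[-1/2,1/2]}\le\gamma\le1$, write $\gamma_J(x)=\gamma(\frac{x-c(J)}{|J|})$, and define
\[
[f]_{q,J}=|J|^{-\frac1{q'}}\big\|\widehat{f\gamma_J}\big\|_q,\qquad\mathcal N_qf(x)=\sup_{J\ni x}\,[f]_{q,J},
\]
the supremum being over open intervals. By the Hausdorff--Young inequality,
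\begin{equation}\label{HY}
[f]_{q,J}\lesssim\|f\|_{q',2J},\qquad2\le q\le\infty .
\end{equation}

\begin{theorem}\label{whitney}
Let $\Omega\subsetneq\R$ be open, $2<q\le\infty$, and
\[
\mathcal E_q(f)=\Big(\int_{\R\setminus\Omega}|f|^q+\sum_{L\in\mathcal W}|L|\,[f]_{q,L}^q\Big)^{\frac1q},
\]
with the usual modification if $q=\infty$. Then
\[
\mathcal E_q(f)\lesssim\|F_\phi(f)\ind_{\Z\setminus E_\Omega}\|_{L^q(\s)}\lesssim c_q\,\mathcal E_q(f).
\]
\end{theorem}

The next theorem says which set has to be removed in order to bound all local outer $L^q$ averages by $\lambda$. Up to a constant factor in $\lambda$, it is exactly the tent over $\{\mathcal N_qf>\lambda\}$. We write $\D(I)=\T(I)\times\R$.

\begin{theorem}\label{optimal}
For every open $\Omega\subsetneq\R$ and $2<q\le\infty$,
\[
\sup_{x\notin\Omega}\mathcal N_qf(x)\lesssim\sup_I|I|^{-\frac1q}\|F_\phi(f)\ind_{\D(I)\setminus E_\Omega}\|_{L^q(\s)}\lesssim c_q\sup_{x\notin\Omega}\mathcal N_qf(x).
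\]
\end{theorem}

\begin{remark}
The iterated spaces of \cite{U} are the outer $L^p$ spaces generated by the strips $\D(I)$, with premeasure $|I|$ and size $|I|^{-1/q}\|F\ind_{\D(I)}\|_{L^q(\s)}$. A union of strips of total premeasure $m$ lies in some $E_\Omega$ with $|\Omega|\le2m$. Conversely, if $|\Omega|<\infty$, then $E_\Omega$ is a union of strips of total premeasure $|\Omega|/2$. By Theorem \ref{optimal}, the iterated super level measure of $F_\phi(f)$ at height $\lambda$ therefore lies between $\frac12|\{\mathcal N_qf>C\lambda\}|$ and $\frac12|\{Cc_q\mathcal N_qf>\lambda\}|$. So for each $q>2$ the iterated norm is equivalent to $\|\mathcal N_qf\|_p$, for \emph{all} $0<p\le\infty$. The known embedding for $p>q'$ corresponds to the bound $\mathcal N_qf\lesssim\M_{q'}f$.
\end{remark}

\begin{theorem}\label{range}
Let $1\le p<2<q<\infty$ and $1\le a<\infty$. There is a constant $K$ such that
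\begin{equation}\label{threepar}
\big\|F_\phi(f)\ind_{\Z\setminus E_{\{\M_af>\lambda\}}}\big\|_{L^q(\s)}\le K\lambda^{1-\frac pq}\|f\|_p^{\frac pq}\qquad\forall f\in L^p(\R),\ \lambda>0
\end{equation}
if and only if $(q-2)(a-1)\ge2-p$. In that case one may take $K=Cc_q$.
\end{theorem}

For $a=p>1$ the condition reads $q\ge p'$. Replacing $\lambda$ by $\lambda\|f\|_p$ gives \eqref{DO} with a smaller exceptional set; the case $q=\infty$ follows from Theorem \ref{whitney} and \eqref{HY}. To compare the two sets, let $t<\dist(u,\{\M_pf\le\lambda\|f\|_p\})$. Then $u$ lies in one of the maximal intervals $I$ defining $E_{f,\lambda,p}$, and maximality gives $t<2|I|$, so that $(u,t)\in\T(3I)$.

\begin{remark}
The idea behind Theorem \ref{trace} is the following. At each fixed scale, $\int fg$ is an integral over $(u,\eta)$ of a product of wave packet transforms. This density is the $t$-component of a divergence free vector field on $\Z$. Moving the surface of integration to $\partial E$ expresses $f$ as a superposition of boundary wave packets. We keep only the scales below that of the point where $F_\phi(f)$ is evaluated, and split the coefficients at height $\lambda$. The small ones contribute $O(\lambda)$ outside $E$. The large ones add up to a function whose $L^2$ norm is controlled by a second use of the same formula.
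\end{remark}

\subsection{Proofs and structure of the article}
Section \ref{secapp} derives Theorems \ref{optimal} and \ref{range} from Theorem \ref{whitney}. Sections \ref{sectents} and \ref{secwp} collect facts on tent sets and on wave packets. Section \ref{secsize} reduces the size $\s$ to pointwise values. Theorems \ref{trace} and \ref{whitney} and Proposition \ref{small} are proved in Section \ref{secmain}, except for the reproducing formula, whose proof is Section \ref{secrepro}. We do not rely on \eqref{DT} or \eqref{DO}.

\section{Embeddings below local $L^2$ via local Fourier transforms}\label{secapp}

If $w\in C^1$ is supported in $2J$, then the Cauchy--Schwarz inequality and Plancherel's theorem, followed by Young's inequality, give
\begin{equation}\label{wiener}
\|\widehat w\|_1\lesssim\|w\|_\infty+|J|\|w'\|_\infty,\qquad\|\widehat{wg}\|_q\le\|\widehat w\|_1\|\widehat g\|_q .
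\end{equation}
We also need a local form of the lower bound in Theorem \ref{whitney}. It is proved in Subsection \ref{sswhitney}.

\begin{proposition}\label{local}
There is $A_0=A_0(\phi)$ such that, if $\Omega$ is open, $J\not\subset\Omega$ is an interval and $2<q\le\infty$,
\[
|J|^{\frac1q}[f]_{q,J}\lesssim\|F_\phi(f)\ind_{\D(4A_0J)\setminus E_\Omega}\|_{L^q(\s)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{optimal}]
The first inequality is Proposition \ref{local}. For the second, let $\lambda=\sup_{x\notin\Omega}\mathcal N_qf(x)$. By Parseval's identity and H\"older's inequality, $|J|^{-1}|\int f\gamma_J^2|\lesssim[f]_{q,J}$. Shrinking $J$ to a Lebesgue point gives $|f|\lesssim\lambda$ a.e.\ outside $\Omega$.

Fix $I$. We may assume $\D(I)\not\subset E_\Omega$, which implies $d(c(I))\le|I|$. Let $w(x)=(i+\frac{x-c(I)}{|I|})^{-1}$ and $\phi^\sharp(y)=y\phi(y)$, which is again an admissible window. Writing $f=fw\cdot w^{-1}$ in \eqref{defF} gives
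\[
F_\phi(f)=\Big(i+\frac{u-c(I)}{|I|}\Big)F_\phi(fw)-\frac t{|I|}F_{\phi^\sharp}(fw),
\]
and both coefficients are bounded on $\D(I)$. By the quasi-triangle inequality \cite[Proposition 3.1]{DT} and Theorem \ref{whitney}, it suffices to show that $\mathcal E_q(fw)\lesssim\lambda|I|^{1/q}$.

For $L\in\mathcal W$ and $x\in2L$ we have $|L|\le d(x)\le|I|+|x-c(I)|\le2|I|/|w(x)|$. Hence $|L||w'|\le2|w|$ on $2L$, and the values of $|w|$ on $2L$ are comparable. Since $fw\gamma_L=(f\gamma_{12L})(w\gamma_L)$, \eqref{wiener} and \eqref{whit} give
\[
[fw]_{q,L}\lesssim[f]_{q,12L}\inf_L|w|\le\lambda\inf_L|w| .
\]
Thus $\mathcal E_q(fw)\lesssim\lambda\|w\|_q\lesssim\lambda|I|^{1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Let $\Omega=\{\M_af>\lambda\}$. We may assume $\Omega\ne\R$. Then $|f|\le\lambda$ a.e.\ outside $\Omega$, and $\|f\|_{a,2L}\lesssim\lambda$ for $L\in\mathcal W$ by \eqref{whit}. Define $b$ by $\frac qb=1+\frac{q-p}a$. The condition $(q-2)(a-1)\ge2-p$ is equivalent to $b\ge q'$. If it holds, \eqref{HY} and H\"older's inequality give
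\[
[f]_{q,L}\lesssim\|f\|_{b,2L}\le\|f\|_{p,2L}^{\frac pq}\|f\|_{a,2L}^{1-\frac pq}\lesssim\lambda^{1-\frac pq}\|f\|_{p,2L}^{\frac pq}.
\]
By bounded overlap, $\mathcal E_q(f)\lesssim\lambda^{1-p/q}\|f\|_p^{p/q}$, and Theorem \ref{whitney} yields \eqref{threepar}.

Conversely, take $\lambda=1$ and $f(x)=N\gamma(N^ax)$ with $N$ large. Then $\|f\|_a^a\le2$, so that $J=(-4,4)$ is not contained in $\Omega$. Moreover $[f]_{q,J}\sim N^{1-a+a/q}$ and $\|f\|_p^p\sim N^{p-a}$. By Proposition \ref{local}, \eqref{threepar} forces $q(1-a)+a\le p-a$, which is the stated condition.
\end{proof}

The counterexample only uses that $|\Omega|$ stays bounded as $N\to\infty$. In particular, \eqref{DO} also fails for $q<p'$ with the larger set $E_{f,\lambda,p}$.

\section{Elementary properties of tent sets}\label{sectents}

Let $\g(\zeta)=\alpha\max\{\frac\zeta{1-\beta},\frac{-\zeta}{1+\beta}\}$. This function is subadditive and positively homogeneous, and
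\[
\tfrac\alpha2|\zeta|\le\g(\zeta)\le4|\zeta|,\qquad\g(-\zeta)\le7\g(\zeta).
\]
The frequency condition in $\T(I,\xi)$ reads $t\g(\eta-\xi)\le1$. In the variable $\theta=t(\eta-\xi)$ we have $\d z=\d u\,\d\theta\,\d t/t$, so that
\begin{equation}\label{slab}
|\T(I,\xi)\cap\{s\le t\le2s\}|\lesssim|I|\qquad\forall s>0.
\end{equation}

The height of $\T(I,\xi)$ is $\min\{(|I|-|u-c(I)|)_+,\,1/\g(\eta-\xi)\}$. Taking suprema, we see that every tent set satisfies $\{t<\tau\}\subset E\subset\{t\le\tau\}$ and
\begin{equation}\label{lip}
\tau(u',\eta)\le\tau(u,\eta)+|u-u'|,\qquad\frac1{\tau(u,\eta')}\le\frac1{\tau(u,\eta)}+\g(\eta'-\eta).
\end{equation}
In particular $\tau(u,\eta)=0$ if and only if $u\notin\Omega$. Also, if $t|\eta-\eta'|\le2\eps$, then
\begin{equation}\label{slow}
\tau(u,\eta)\le t\implies\tau(u,\eta')\le2t,\qquad\tau(u,\eta)\ge t\implies\tau(u,\eta')\ge t/2 .
\end{equation}

\begin{lemma}\label{carleson}
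For every tent $\T=\T(I,\xi)$,
\begin{equation}\label{carl}
\int_{\T\cap\{t\ge\tau(u,\eta)\}}\min\Big\{1,\frac{\tau(u,\xi)}t\Big\}\,\d z\lesssim|I| .
\end{equation}
Moreover, the measure $\d\nu_E=\frac\tau t\ind_{\{t>\tau\}}\,\d z$ satisfies $\nu_E(U)\lesssim\mu(U)$ for all Borel sets $U$.
\end{lemma}

\begin{proof}
Let $\theta=t(\eta-\xi)$; we may disregard the null set $\g(\theta)=1$. On the domain of integration, \eqref{lip} gives $\frac1t\le\frac1{\tau(u,\xi)}+\frac{\g(\theta)}t$, that is, $t\ge(1-\g(\theta))\tau(u,\xi)$. Integrating first in $t$ bounds the left hand side of \eqref{carl} by
\[
2|I|\int_{\g(\theta)<1}\Big(1+\log\frac1{1-\g(\theta)}\Big)\,\d\theta\lesssim|I| .
\]
On the same domain $\frac1{\tau(u,\xi)}\le\frac1{\tau(u,\eta)}+\frac7t\le\frac8{\tau(u,\eta)}$. Thus $\nu_E(\T)\lesssim|I|$ by \eqref{carl}, and the last claim follows by covering.
\end{proof}

We call a measure $\nu$ on $\Z$ \emph{thin} if
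\[
\nu\big(\T(I,\xi)\cap\{t|\eta-\xi|\le2^{-4}\}\big)\lesssim|I|\qquad\forall I,\xi .
\]
By Lemma \ref{carleson}, Lebesgue measure on the \emph{boundary layer}
\[
B=\{z\in\Z:\tau(u,\eta)<t<2\tau(u,\eta)\}
\]
is thin. A family $\{z_n\}\subset\Z$ is \emph{separated} if the rectangles
\[
[u_n-t_n,u_n+t_n]\times[\eta_n-2^{-4}t_n^{-1},\eta_n+2^{-4}t_n^{-1}]
\]
are pairwise disjoint. In that case $\sum_nt_n\delta_{z_n}$ is thin, because those rectangles which meet the line $\eta=\xi$ have disjoint first sides.

\begin{lemma}\label{vitali}
For every $U\subset\Z$ we have $\mu(U)\le6M$, where $M$ is the supremum of $\sum_nt_n$ over the finite separated families in $U$.
\end{lemma}

\begin{proof}
We may assume $M<\infty$, so that $t\le M$ on $U$. For $j=0,1,\dots$ in turn, select a maximal family of points of $U$ with $2^{-j-1}M<t\le2^{-j}M$ such that all points selected so far are separated. This produces a countable family with $\sum t_n\le M$. The rectangle of any $z\in U$ meets that of some $z_n$ with $t\le2t_n$. Then $t+|u-u_n|\le5t_n$ and $t|\eta-\eta_n|\le\frac14$. So $z\in\T(I_n,\eta_n)$, where $I_n$ has center $u_n$ and length $6t_n$.
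\end{proof}

\section{Systems of wave packets}\label{secwp}

Translating and dilating the window shows that, for $\psi\in\Phi_4$ and $t\le t'\le4t$,
\begin{equation}\label{move}
|F_\psi(f)(u',t',\eta)|\lesssim\Big\la\frac{u-u'}t\Big\ra^4F_4^*(f)(u,t,\eta).
\end{equation}
Indeed, the left hand side equals $|F_{\tilde\psi}(f)(u,t,\eta)|$ with $\tilde\psi(y)=\frac t{t'}\psi(\frac{u'-u+ty}{t'})$.

By spatial decay and frequency support, any $\psi,\tilde\psi\in\Phi_4$ satisfy $|\la\psi_z,\tilde\psi_{z'}\ra|\lesssim k(z,z')$, where
\[
k(z,z')=\frac1{\max\{t,t'\}}\Big\la\frac{u-u'}{\max\{t,t'\}}\Big\ra^{-2}\ind_{\{\min\{t,t'\}|\eta-\eta'|\le2\eps\}} .
\]
If $t'\le8t$ and $k(z,z')\neq0$, then $t'|\eta-\eta'|\le2^{-4}$. Splitting the $u'$-axis into intervals of length $t$, we obtain
\begin{equation}\label{schur}
\sup_{z\in\Z}\int_{\{t'\le8t\}}k(z,z')\,\d\nu(z')\lesssim1\qquad\text{for thin }\nu .
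\end{equation}

\begin{lemma}\label{bessel}
Let $\nu$ be thin, $\psi\in\Phi_4$ and $\lambda>0$.
\begin{enumerate}
\item[(i)] If $G\in L^1(\nu)\cap L^{2,1}(\nu)$, then $\big\|\int G(z)\overline{\psi_z}\,\d\nu(z)\big\|_2\lesssim\|G\|_{L^{2,1}(\nu)}$.
\item[(ii)] If $h\in L^2(\R)$, then $\mu(\{F_4^*(h)>\lambda\})\lesssim\lambda^{-2}\|h\|_2^2$.
\item[(iii)] If $0\le G\in L^1(\Z)$ and $\mathcal MG(z)=\int_{\{t'\ge t\}}G(z')k(z,z')\,\d z'$, then
\[
\mu(\{\mathcal MG>\lambda\})\lesssim\lambda^{-1}\|G\|_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The integral in (i) converges in $L^1(\R)$. By Fatou's lemma we may assume that $t$ is bounded below on the support of $G$. By the layer cake formula we may assume $|G|\le\ind_U$, and we need the bound $\nu(U)^{1/2}$. Expanding the square and using the symmetry of $k$ and \eqref{schur},
\[
\Big\|\int G(z)\overline{\psi_z}\,\d\nu\Big\|_2^2\lesssim\int_U\int_{\{t'\le t\}}k(z,z')\,\d\nu(z')\,\d\nu(z)\lesssim\nu(U).
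\]

For (ii), let $\{z_n\}$ be a finite separated family in the level set, and let $M=\sum t_n$. Choose $\psi^n\in\Phi_4$ with $F_{\psi^n}(h)(z_n)>\lambda$. The computation above gives $\|\sum t_n\psi^n_{z_n}\|_2^2\lesssim M$. Hence $\lambda M\lesssim\|h\|_2M^{1/2}$, and Lemma \ref{vitali} applies. For (iii), we have in the same way
\[
\lambda M\le\int G(z')\sum_{t_n\le t'}t_nk(z_n,z')\,\d z'\lesssim\|G\|_1. \qedhere
\]
\end{proof}

For the lower bounds we need to pass from $F_4^*$ to a single window. Since $\phi$ is real analytic and nonzero, we may fix $|y_0|\le\frac14$ with $\phi(y_0)\ne0$. Set
\[
\varphi=\phi(\cdot+y_0),\qquad\Sigma(u,t,\eta)=(u+y_0t,t,\eta),\qquad H=|F_\varphi(f)|\ind_{\{t\ge2\tau\}} .
\]
Then $|F_\varphi(f)|=|F_\phi(f)\circ\Sigma|$. By \eqref{lip}, $\Sigma$ maps $\{t\ge2\tau\}$ into $\Z\setminus E$, and clearly $\Sigma^{-1}\T(I,\xi)\subset\T(2I,\xi)$. Thus \eqref{levels} gives, for Borel $U\subset\Z$,
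\begin{equation}\label{shear}
\mu\big(\{H>\lambda\}\cap\Sigma^{-1}U\big)\le2\mu\big(\s(F_\phi(f)\ind_{U\setminus E})>\lambda\big).
\end{equation}

\begin{lemma}\label{window}
For all $z\in\Z$,
\[
F_4^*(f)(z)\lesssim\int_{4t}^\infty\int_{t|\eta'-\eta|\le2\eps}|F_\varphi(f)(u,t',\eta')|\Big(\frac t{t'}\Big)^2\,\d\eta'\,\d t' .
\]
\end{lemma}

\begin{proof}
Let $P$ be the first order Taylor polynomial of $1/\varphi$ at $0$. The Schwartz function $\varrho=P\varphi$ has Fourier support in $[-\eps,\eps]$, and $\varrho(y)=1+O(y^2)$. For $4\le s\le8$ put $\varrho_j(y)=\varrho(y/(2^js))$ if $j\ge0$, and $\varrho_{-1}=0$. The series $\sum_{j\ge0}\varrho_j(\varrho_{j+1}-\varrho_{j-1})$ telescopes and converges boundedly to $1$. So each $\psi\in\Phi_4$ can be written as
\[
\psi(y)=\sum_{j\ge0}\varphi\Big(\frac y{2^js}\Big)b_j(y),\qquad b_j(y)=\psi(y)P\Big(\frac y{2^js}\Big)\big(\varrho_{j+1}(y)-\varrho_{j-1}(y)\big).
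\]
Here $\supp\widehat{b_j}\subset[-2\eps,2\eps]$. Since $|P(y)(\varrho(y/2)-\varrho(2y))|\lesssim y^2$, we also have $\|\widehat{b_j}\|_\infty\le\|b_j\|_1\lesssim4^{-j}$. Fourier inversion for $b_j$ gives
\[
F_\psi(f)(z)=\sum_{j\ge0}\frac{2^js}{2\pi}\int\widehat{b_j}(\theta)\,F_\varphi(f)\Big(u,2^jst,\eta+\frac\theta t\Big)\,\d\theta .
\]
Take absolute values and average over $s\in[4,8]$ with respect to $\d s/s$.
\end{proof}

\section{Carleson embeddings for a single tent}\label{secsize}

\begin{proposition}\label{size}
Let $E$ be a tent set. If $F_8^*(f)\le\lambda$ on $\Z\setminus E$, then $\|F_\phi(f)\ind_{\Z\setminus E}\|_{L^\infty(\s)}\le C\lambda$. Consequently, for all $f$ and $\lambda>0$,
\begin{equation}\label{goodlambda}
\mu\big(\s(F_\phi(f)\ind_{\Z\setminus E})>C\lambda\big)\le\mu\big(\{F_8^*(f)>\lambda\}\setminus E\big).
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{goodlambda}, cover $\{F_8^*(f)>\lambda\}\setminus E$ by a tent set $E_1$ and apply the first claim to $E\cup E_1$. To prove the first claim let $\lambda=1$. By modulation invariance it suffices to consider a tent $\T(I,0)$. The supremum part of the size is bounded, since $\phi$ is a multiple of an element of $\Phi_8$.

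Let $\tau_0(u)=\tau(u,0)$ and $A=4/(\alpha\eps)$. By \eqref{carl}, the part of $\T(I,0)\setminus E$ where $t\le2A\tau_0(u)$ has measure $\lesssim|I|$, so its contribution is acceptable. We may therefore assume that $\tau_0$ is finite. Changing variables to $\theta=t\eta$, it remains to show that
\begin{equation}\label{area}
\int_{\T(I)\cap\{t>2A\tau_0(u)\}}\Big|\int f(u-ty)\psi(y)\,\d y\Big|^2\,\frac{\d u\,\d t}t\lesssim|I|,\qquad\psi(y)=\e^{i\theta y}\phi(y),
\end{equation}
uniformly for $\delta<|\theta|\le2/\alpha$. Note that $\widehat\psi$ is supported in $\delta/2\le|\zeta|\le3/\alpha$.

For $K\in\mathcal S(\R^2)$ set
\[
Q_K(u,t)=\int_{\R^2}f(u-ty_1)\overline{f(u-ty_2)}K(y)\,\d y .
\]
Then $t\partial_uQ_K=Q_{(\partial_1+\partial_2)K}$ and $t\partial_tQ_K=-Q_{\operatorname{div}(yK)}$. If $t>A\tau_0(u)$, then $(u,t/A,0)\notin E$. The hypothesis at this point gives
\[
\Big|\int f(u-ty)b(y)\,\d y\Big|\lesssim\sup_y\la y\ra^8|b(y)|\qquad\text{for }b\in\mathcal S(\R),\ \supp\widehat b\subset[-\tfrac4\alpha,\tfrac4\alpha].
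\]
We apply this in $y_1$ and then in $y_2$. For $\supp\widehat K\subset[-\frac4\alpha,\frac4\alpha]^2$ we obtain
\begin{equation}\label{Qbound}
|Q_K(u,t)|\lesssim\sup_y\la y_1\ra^8\la y_2\ra^8|K(y)|,\qquad t>A\tau_0(u).
\end{equation}

Let $K_0(y)=\psi(y_1)\overline{\psi(y_2)}+\psi(-y_1)\overline{\psi(-y_2)}$, so that $Q_{K_0}$ dominates the square in \eqref{area}. The function $m(s)=\widehat{K_0}(s,-s)=|\widehat\psi(s)|^2+|\widehat\psi(-s)|^2$ is even and vanishes near $0$. Hence $n(s)=\int_{|s|}^\infty m(v)\,\d v/v$ is smooth and compactly supported, and $sn'(s)=-m(s)$. Define
\[
\widehat{K_1}(\zeta)=n(\zeta_1)\gamma(\zeta_1+\zeta_2),\qquad\widehat{K_2}(\zeta)=\frac{\widehat{K_0}(\zeta)+\zeta\cdot\nabla\widehat{K_1}(\zeta)}{i(\zeta_1+\zeta_2)} .
\]
The last numerator vanishes on $\zeta_1+\zeta_2=0$. So both functions are smooth and supported in $[-\frac4\alpha,\frac4\alpha]^2$, with derivative bounds uniform in $\theta$. By construction $K_0=\operatorname{div}(yK_1)+(\partial_1+\partial_2)K_2$, that is,
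\[
Q_{K_0}=-t\partial_tQ_{K_1}+t\partial_uQ_{K_2}.
\]

Let $\vartheta(s)=\min\{1,(s-1)_+\}$ and, for $\kappa>0$,
\[
w(u,t)=\gamma_{2I}(u)\,\gamma\Big(\frac t{2|I|}\Big)\,\vartheta\Big(\frac t{A\tau_0(u)+\kappa}\Big).
\]
This is a nonnegative Lipschitz function with compact support in $\{t>A\tau_0(u)\}$. It equals $1$ on $\T(I)\cap\{t\ge2A\tau_0+2\kappa\}$. Since $\tau_0$ is $1$-Lipschitz, $\int|\nabla w|\,\d u\,\d t\lesssim|I|$ uniformly in $\kappa$. Integration by parts and \eqref{Qbound} give
\[
\int wQ_{K_0}\frac{\d u\,\d t}t=\int\big(Q_{K_1}\partial_tw-Q_{K_2}\partial_uw\big)\,\d u\,\d t\lesssim|I| .
\]
Letting $\kappa\to0$ proves \eqref{area}.
\end{proof}

\section{Proofs of Theorems \ref{trace} and \ref{whitney} and Proposition \ref{small}}\label{secmain}

\subsection{Proof of Theorem \ref{trace}: the upper bound}
Write $\Tr=\Tr_Ef$ and define $G(z)=\Tr(u,\eta)$ for $z\in B$. With respect to $\d z$, the function $G$ has the same distribution as $\Tr$ on $(\Gamma,\varsigma)$. Fix a real Schwartz function $\rho$ with $\supp\widehat\rho\subset[-\eps,\eps]$ and $2\pi\|\rho\|_2^2=1$. Let $\rho^1=\rho$ and $\rho^2=\rho'$.

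\begin{lemma}[Reproducing formula]\label{repro}
Assume $G\in L^1(B)+L^\infty(B)$. There are measurable functions $G_1,G_2$ on $B$ with $|G_j|\lesssim G$ such that the following holds. Set
\[
\Psi_{z'}=G_1(z')\overline{\rho^1_{z'}}+G_2(z')\overline{\rho^2_{z'}},\qquad z'\in B .
\]
Then, whenever $t\ge\tau(u,\eta)$ and $\psi\in\Phi_8$,
\[
F_\psi(f)(z)=F_\psi(f\ind_{\R\setminus\Omega})(z)+\int_{B\cap\{t'<t\}}F_\psi(\Psi_{z'})(z)\,\d z'+\mathcal R,
\]
where $|\mathcal R|\lesssim\int_{B\cap\{t\le t'\le8t\}}G(z')k(z,z')\,\d z'$.
\end{lemma}

Fix $\lambda>0$. We prove \eqref{distr} under the assumption
\begin{equation}\label{apriori}
\Tr\,\ind_{\{\Tr>\lambda\}}\in L^{2,1}(\partial E),
\end{equation}
which is used only qualitatively. It holds if $\Tr\in L^{q,r}$ with $2<q<\infty$. It also holds if $f$ is bounded and the right hand side of \eqref{distr} is finite. Let
\[
Y=\int_{\{\Tr>\lambda\}}\Tr^2\,\d\varsigma,\qquad S=\{z\in B:G(z)>\lambda\},
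\]
and define
\[
h^s=f\ind_{\{|f|>\lambda\}\setminus\Omega}+\int_{S\cap\{t'<s\}}\Psi_{z'}\,\d z',\qquad0\le s\le\infty .
\]
The integrals converge in $L^1(\R)$. By \eqref{apriori} and Lemma \ref{bessel}(i), $s\mapsto h^s$ is continuous from $[0,\infty]$ into $L^2(\R)$.

We have $|F_\psi(\Psi_{z'})(z)|\lesssim G(z')k(z,z')$. By \eqref{schur}, the points of $B\setminus S$ contribute $O(\lambda)$ to the formula of Lemma \ref{repro}. So does the part of $f\ind_{\R\setminus\Omega}$ where $|f|\le\lambda$. Thus, for $t\ge\tau(u,\eta)$ and $\psi\in\Phi_8$,
\begin{equation}\label{key}
|F_\psi(f-h^t)(z)|\lesssim\lambda+\int_{S\cap\{t\le t'\le8t\}}G(z')k(z,z')\,\d z' .
\end{equation}

We first use \eqref{key} on the boundary layer, to show that
\begin{equation}\label{energy}
\|h^\infty\|_2^2\lesssim Y .
\end{equation}
For $0<s_0<s_1<\infty$, the difference $h^{s_1}-h^{s_0}$ is a Bochner integral in $L^2(\R)$. Expanding the square and ordering the scales gives
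\[
\|h^{s_1}\|_2^2-\|h^{s_0}\|_2^2=2\operatorname{Re}\int_{S\cap\{s_0\le t<s_1\}}\sum_{j=1}^2\overline{G_j(z)}\,F_{\rho^j}(h^t)(z)\,\d z .
\]
For $z\in S$ we have $\lambda<G(z)$, and $|F_{\rho^j}(f)(z)|\lesssim G(z)$ by \eqref{move}. By \eqref{key}, the right hand side is bounded by a constant times
\[
\int_SG^2\,\d z+\int_S\int_{S\cap\{t\le t'\le8t\}}G(z)G(z')k(z,z')\,\d z'\,\d z\lesssim\int_SG^2\,\d z .
\]
The last step is Schur's test, by \eqref{schur} and the symmetry of $k$. Since $\|h^0\|_2^2\le Y$, letting $s_0\to0$ and $s_1\to\infty$ proves \eqref{energy}.

Next we use \eqref{key} at an arbitrary point outside $E$. Since $|F_\psi(h^\infty-h^t)(z)|\lesssim\mathcal M(G\ind_S)(z)$, we get
\begin{equation}\label{pointwise}
F_8^*(f)\lesssim\lambda+F_4^*(h^\infty)+\mathcal M(G\ind_S)\qquad\text{on }\Z\setminus E .
\end{equation}
Lemma \ref{bessel}(ii) and (iii), together with \eqref{energy}, give
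\[
\mu(\{F_8^*(f)>C\lambda\}\setminus E)\lesssim\lambda^{-2}\|h^\infty\|_2^2+\lambda^{-1}\int_SG\,\d z\lesssim\lambda^{-2}Y .
\]
By \eqref{goodlambda}, this proves \eqref{distr}.

For $2<q<\infty$, multiply \eqref{distr} by $q\lambda^{q-1}$ and integrate. The right hand side becomes $\frac q{q-2}\|\Tr\|_q^q$, which gives the upper bound in \eqref{main}. For $q=\infty$, take $\lambda>\|\Tr\|_\infty$. The last two terms of \eqref{pointwise} then vanish, and Proposition \ref{size} applies. Finally, \eqref{distr} implies
\[
\lambda\,\mu\big(\s(F_\phi(f)\ind_{\Z\setminus E})>C\lambda\big)^{\frac1q}\lesssim\sum_{j\ge0}2^{-j(1-\frac2q)}\,2^j\lambda\,\varsigma(\{\Tr>2^j\lambda\})^{\frac1q}.
\]
Taking the $L^r(\d\lambda/\lambda)$ quasinorm gives the upper bound in $L^{q,r}$.

\subsection{Proof of Theorem \ref{trace}: the lower bound}
Choose $\theta_0$ with $\widehat\phi(-\theta_0)\neq0$. At each Lebesgue point $u$ of $f$,
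\[
F_\phi(f)(u,t,\theta_0/t)\to\widehat\phi(-\theta_0)f(u),\qquad t\to0 .
\]
If $u\notin\Omega$, the points $(u,t,\theta_0/t)$ are outside $E$. The projection of $\T(I,\xi)$ onto the $u$-axis has length $2|I|$. Therefore
\begin{equation}\label{floor}
\big|\{u\notin\Omega:|\widehat\phi(-\theta_0)f(u)|>\lambda\}\big|\le2\mu\big(\s(F_\phi(f)\ind_{\Z\setminus E})>\lambda\big).
\end{equation}
This controls the trace on $\R\setminus\Omega$.

Now let $(u,\eta)\in\Gamma$ and $\tau=\tau(u,\eta)$. By Lemma \ref{window} and \eqref{slow},
\[
\Tr(u,\eta)\lesssim\mathcal AH(u,\eta):=\int_{4\tau}^\infty\int_{\tau|\eta'-\eta|\le2\eps}H(u,t',\eta')\Big(\frac\tau{t'}\Big)^2\,\d\eta'\,\d t' .
\]
On the domain of integration, $\tau/2\le\tau(u,\eta')\le2\tau\le t'/2$. The linear operator $\mathcal A$ is clearly bounded from $L^\infty(\nu_E)$ to $L^\infty(\Gamma,\varsigma)$. It is also bounded from $L^1(\nu_E)$ to $L^1(\Gamma,\varsigma)$. Indeed, for fixed $(u,t',\eta')$ the relevant $\eta$ lie in an interval of length $\lesssim1/\tau(u,\eta')$, so that for $H\geq0$
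\[
\int_\Gamma\mathcal AH\,\tau\,\d u\,\d\eta\lesssim\int_{\{t>\tau\}}H\,\Big(\frac\tau t\Big)^2\,\d z\le\int H\,\d\nu_E .
\]
By interpolation, $\mathcal A$ is bounded on $L^q$ uniformly in $q$, and on $L^{q,r}$ for $1<q<\infty$. By Lemma \ref{carleson} and \eqref{shear},
\begin{equation}\label{Hbound}
\nu_E(\{H>\lambda\})\lesssim\mu\big(\s(F_\phi(f)\ind_{\Z\setminus E})>\lambda\big).
\end{equation}
This gives all the lower bounds, and the proof of Theorem \ref{trace} is complete. \qed

\subsection{Proof of Proposition \ref{small}}
For $z\notin E$ and $\psi\in\Phi_4$, the value $F_\psi(f)(z)$ depends only on $\widehat f$ restricted to $[\eta-\frac\eps t,\eta+\frac\eps t]$. This interval lies in $\Xi$, by \eqref{slow} and \eqref{lip}. The upper bound thus follows from \eqref{goodlambda} and Lemma \ref{bessel}(ii), applied with $\widehat h=\widehat f\ind_\Xi$.

For the lower bound, fix $0<c\le\frac14$ such that $|\varphi|\ge c$ on $[-c,c]$. Take finitely many disjoint compact intervals $\omega_j\subset\Xi$ with $m_j=\min_{\omega_j}|\widehat f|>0$. Let $t_j=cm_j/(4\lambda)$ and
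\[
U=\bigcup_j\,[-ct_j,ct_j]\times[t_j,2t_j]\times\omega_j .
\]
Since $f\in L^1$, we have $t|F_\varphi(f)(z)|=|\varphi(u/t)\widehat f(\eta)|+o(1)$ as $t\to\infty$, uniformly in $u$ and $\eta$. Also $\tau(u,\eta)\le\tau(0,\eta)+|u|$, and $\tau(0,\cdot)$ is bounded on each $\omega_j$. Hence $U\subset\{H>\lambda\}$ for small $\lambda$. For small $\lambda$, each tent meets at most one of the boxes, so that $|U|\lesssim\mu(U)$ by \eqref{slab}. By \eqref{shear},
\[
\sum_jm_j^2|\omega_j|\lesssim\lambda^2|U|\lesssim\lambda^2\mu(\s(F)>\lambda).
\]
As $\Xi$ is open and $\widehat f$ is continuous, the supremum of the left hand side over all choices of the $\omega_j$ is $\|\widehat f\ind_\Xi\|_2^2$. \qed

\subsection{Proofs of Theorem \ref{whitney} and Proposition \ref{local}}\label{sswhitney}
Here $E=E_\Omega$ and $\tau=d$. We begin with the upper bound, assuming $\mathcal E_q(f)<\infty$. Let $\tilde\gamma_L=\gamma_L/\sum_{L'\in\mathcal W}\gamma_{L'}^2$. Then $\sum_L\tilde\gamma_L\gamma_L=\ind_\Omega$, and $|\tilde\gamma_L|+|L||\tilde\gamma_L'|\lesssim1$ by \eqref{whit}. Given $\lambda>0$, define
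\[
h=f\ind_{\{|f|>\lambda\}\setminus\Omega}+\sum_{L\in\mathcal W}\tilde\gamma_Lh_L,\qquad\widehat{h_L}=\widehat{f\gamma_L}\,\ind_{\{|\widehat{f\gamma_L}|>\lambda|L|\}} .
\]
For $q<\infty$, bounded overlap and Plancherel's theorem give
\begin{equation}\label{hL2}
\int_0^\infty q\lambda^{q-3}\|h\|_2^2\,\d\lambda\lesssim\frac q{q-2}\,\mathcal E_q(f)^q .
\end{equation}

Let $t\ge d(u)$ and $\psi\in\Phi_4$. By Parseval's identity,
\[
|F_\psi(f-h)(z)|\lesssim\lambda+\lambda\sum_{L\in\mathcal W}|L|\,\big\|\widehat{\tilde\gamma_L\psi_z}\big\|_1 .
\]
For $x\in2L$ we have $|L|\le d(x)\le t\la\frac{x-u}t\ra$. In particular, the values of $\la\frac{x-u}t\ra$ on $2L$ are comparable. Since $\psi$ is band-limited, $|\psi'(y)|\lesssim\la y\ra^{-4}$. Removing the modulation and using \eqref{wiener}, we find
\[
|L|\,\big\|\widehat{\tilde\gamma_L\psi_z}\big\|_1\lesssim\int_L\Big\la\frac{x-u}t\Big\ra^{-3}\frac{\d x}t,
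\]
and the sum of these terms over $L$ is bounded. Thus $F_4^*(f)\le C\lambda+F_4^*(h)$ outside $E_\Omega$. By \eqref{goodlambda} and Lemma \ref{bessel}(ii),
\[
\mu\big(\s(F_\phi(f)\ind_{\Z\setminus E_\Omega})>C\lambda\big)\lesssim\lambda^{-2}\|h\|_2^2 .
\]
With \eqref{hL2}, this is the upper bound for $q<\infty$. If $q=\infty$, take $\lambda>\mathcal E_\infty(f)$, so that $h=0$, and apply Proposition \ref{size}.

For the lower bounds, choose $A_0\ge14$ such that $|\varphi(y)|\ge|\varphi(0)|/2$ for $|y|\le2/A_0$. For an interval $J$ let
\[
R_J=J\times[A_0|J|,2A_0|J|]\times\R .
\]
Let $u\in J$ and $A_0|J|\le t\le2A_0|J|$. The function $w=\gamma_J/\varphi(\frac{u-\cdot}t)$ satisfies $\|\widehat w\|_1\lesssim1$. The Fourier transform of $f\varphi(\frac{u-\cdot}t)$ at $\eta$ has modulus $t|F_\varphi(f)(u,t,\eta)|$. By \eqref{wiener}, $[f]_{q,J}\lesssim|J|^{1/q}\|F_\varphi(f)(u,t,\cdot)\|_q$. Averaging in $u$ and $t$ gives
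\begin{equation}\label{box}
|J|^{\frac1q}[f]_{q,J}\lesssim\|F_\varphi(f)\|_{L^q(R_J,\d z)} .
\end{equation}

The sets $R_L$, $L\in\mathcal W$, are disjoint and lie in $\{2\tau\le t\le2A_0\tau\}$, where $\d z\lesssim\d\nu_E$. So \eqref{box}, \eqref{Hbound} and \eqref{floor} yield the lower bound of Theorem \ref{whitney}.

If $J\not\subset\Omega$, then $R_J\subset\{t\ge2\tau\}$ and $\Sigma R_J\subset\D(4A_0J)$. By \eqref{slab}, Lebesgue measure on $R_J$ is dominated by $C\mu$. So \eqref{box} and \eqref{shear}, with $U=\D(4A_0J)$, yield Proposition \ref{local}. \qed

\section{Proof of the reproducing Lemma \ref{repro}}\label{secrepro}

In this section the point of evaluation is called $z_0=(u_0,t_0,\eta_0)$, and $z$ is the running variable. Thus $t_0\ge\tau(u_0,\eta_0)$. Let $g=\psi_{z_0}$, so that $F_\psi(f)(z_0)=\int fg$.

\subsection{A divergence free field}
For real windows $a,b$ set
\[
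J_{a,b}(z)=F_a(f)(z)\,\la g,b_z\ra=\frac1{t^2}\iint f(x)g(y)\,\e^{i\eta(y-x)}a(X)b(Y)\,\d x\,\d y,
\]
where $X=\frac{u-x}t$ and $Y=\frac{u-y}t$. With $\rho^\sharp(X)=X\rho(X)$, define
\[
V_t=tJ_{\rho,\rho},\qquad V_u=tJ_{\rho^\sharp,\rho},\qquad V_\eta=it^{-1}J_{\rho,\rho'} .
\]
These functions are smooth. For $t$ in a compact subset of $(0,\infty)$, they are compactly supported in $\eta$ and rapidly decreasing in $u$. Parseval's identity in $\eta$ gives
\begin{equation}\label{flat}
\int V_t\,\d\eta=2\pi\int f(x)g(x)\rho(X)^2\,\frac{\d x}t,\qquad\iint V_t\,\d u\,\d\eta=\int fg .
\end{equation}

We claim that
\begin{equation}\label{divfree}
\partial_tV_t+\partial_uV_u+\partial_\eta V_\eta=0 .
\end{equation}
Let $K=\rho(X)\rho(Y)$, and note that $y-x=t(X-Y)$. Each of the three terms is an integral against $t^{-2}f(x)g(y)\e^{i\eta(y-x)}$. The respective kernels are
\[
-(1+X\partial_X+Y\partial_Y)K,\qquad(\partial_X+\partial_Y)(XK),\qquad(Y-X)\partial_YK .
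\]
Their sum is zero, which proves \eqref{divfree}.

\subsection{Moving the surface to the boundary}
Let $\chi(z)=\vartheta(t/\tau(u,\eta))$, where $\vartheta(s)=\min\{1,(s-1)_+\}$ and $\chi=1$ for $u\notin\Omega$. By \eqref{lip}, $\chi$ is locally Lipschitz on $\Z$, and almost everywhere
\[
t|\partial_t\chi|+t|\partial_u\chi|+t^{-1}|\partial_\eta\chi|\lesssim\ind_B .
\]
Define
\[
G_1=t\,\partial_t\chi\,F_\rho(f)+t\,\partial_u\chi\,F_{\rho^\sharp}(f),\qquad G_2=it^{-1}\partial_\eta\chi\,F_\rho(f).
\]
These functions do not depend on $z_0$ or $\psi$, and $|G_j|\lesssim G$ by \eqref{move}. Moreover $\nabla\chi\cdot V(z)=F_\psi(\Psi_z)(z_0)$. Apply the divergence theorem to $\chi V$ on the slab $\kappa<t<8t_0$. By \eqref{flat} and \eqref{divfree},
\begin{equation}\label{stokes}
\begin{split}
\int fg={}&\iint(\chi V_t)\big|_{t=\kappa}\,\d u\,\d\eta+\int_{B\cap\{\kappa<t<8t_0\}}F_\psi(\Psi_z)(z_0)\,\d z\\
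&+\iint((1-\chi)V_t)\big|_{t=8t_0}\,\d u\,\d\eta .
\end{split}
\end{equation}
The middle integrand is $O(G(z)k(z_0,z))$. This is integrable on $B\cap\{t<8t_0\}$, by the hypothesis on $G$, the bound $k(z_0,\cdot)\le1/t_0$ and \eqref{schur}. So the middle term converges as $\kappa\to0$, and its part with $t\ge t_0$ obeys the bound required of $\mathcal R$. It remains to treat the first and the last term.

\subsection{The bottom term}
We show that the first term of \eqref{stokes} tends to $\int_{\R\setminus\Omega}fg$ as $\kappa\to0$. For $u\notin\Omega$ we have $\chi=1$ for all $\eta$. By the first identity in \eqref{flat}, and since $fg\in L^1$, these $u$ contribute $\int_{\R\setminus\Omega}fg$ in the limit.

Now let $u\in\Omega$. If $\kappa$ is small depending on $z_0$, then $V_t(u,\kappa,\eta)=0$ unless $\kappa|\eta|\le2\eps$. For such $\eta$, \eqref{slow} shows that $\chi(u,\kappa,\eta)=0$ if $\tau(u,0)\ge2\kappa$. So, with $r_\kappa=\kappa^{-1}|\rho(\cdot/\kappa)|$, the contribution of $\Omega$ is at most
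\[
4\eps\int_{\{0<\tau(u,0)<2\kappa\}}(|f|*r_\kappa)(u)\,(|g|*r_\kappa)(u)\,\d u .
\]
The integrand converges in $L^1(\R)$ as $\kappa\to0$, because $f\in L^1+L^\infty$ and $g$ is Schwartz. The domains decrease to the empty set. Hence this contribution tends to $0$.

\subsection{The top term}
Call the last term of \eqref{stokes} $\mathcal R_0$. Since $\psi\in\Phi_8$,
\[
|\la g,\rho_{(u,8t_0,\eta)}\ra|\lesssim\frac1{t_0}\Big\la\frac{u-u_0}{t_0}\Big\ra^{-8}\ind_{\{t_0|\eta-\eta_0|\le2\eps\}} .
\]
Suppose that the integrand of $\mathcal R_0$ is nonzero at $(u,\eta)$. Then $\tau(u,\eta)>4t_0$, because $\chi\ne1$. On the other hand $\tau(u_0,\eta)\le2t_0$ by \eqref{slow}. By \eqref{lip}, there is $v_0$ between $u_0$ and $u$ with $\tau(v_0,\eta)=3t_0$. Hence the interval $[v_0-t_0,v_0+t_0]$ is contained in
\[
W_\eta=\{v:2t_0\le\tau(v,\eta)\le4t_0\}.
\]
Each $v$ in this interval is within $|u-u_0|+t_0$ of both $u$ and $u_0$. Apply \eqref{move} at the boundary point $(v,\tau(v,\eta),\eta)$ and average over these $v$. This gives
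\[
|F_\rho(f)(u,8t_0,\eta)|\lesssim\Big\la\frac{u-u_0}{t_0}\Big\ra^6\int_{W_\eta}\Tr(v,\eta)\Big\la\frac{v-u_0}{t_0}\Big\ra^{-2}\frac{\d v}{t_0}.
\]
Integrating in $u$ and $\eta$, we conclude that
\begin{align*}
|\mathcal R_0|&\lesssim\int_{t_0|\eta-\eta_0|\le2\eps}\int_{W_\eta}\Tr(v,\eta)\Big\la\frac{v-u_0}{t_0}\Big\ra^{-2}\,\d v\,\d\eta\\
&\lesssim\int_{B\cap\{2t_0\le t\le8t_0\}}G(z)k(z_0,z)\,\d z .
\end{align*}
For the last step, integrate $k(z_0,(v,t,\eta))$ over $\tau(v,\eta)<t<2\tau(v,\eta)$. This is the required bound, and Lemma \ref{repro} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AU1} A.~Amenta and G.~Uraltsev, \emph{Banach-valued modulation invariant Carleson embeddings and outer-$L^p$ spaces: the Walsh case}, arXiv:1905.08681.

\bibitem{AU2} A.~Amenta and G.~Uraltsev, \emph{The bilinear Hilbert transform in UMD spaces}, arXiv:1909.06416.

\bibitem{BG} D.~L.~Burkholder and R.~F.~Gundy, \emph{Distribution function inequalities for the area integral}, Studia Math. \textbf{44} (1972), 527--544.

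\bibitem{CJOW} J.~Chang, Y.~Jiao, A.~Os\c{e}kowski and L.~Wu, \emph{A variation norm Carleson theorem for Walsh--Fourier series in UMD spaces}, arXiv:2611.40923.

\bibitem{CDO} A.~Culiuc, F.~Di Plinio and Y.~Ou, \emph{Domination of multilinear singular integrals by positive sparse forms}, arXiv:1603.05317.

\bibitem{DP1} F.~Di Plinio, \emph{The critical line for modulation invariant bilinear multipliers}, arXiv:2611.02768.

\bibitem{DP2} F.~Di Plinio, \emph{Carleson's theorem in every UMD space}, arXiv:2612.09966.

\bibitem{DF} F.~Di Plinio and A.~Fragkos, \emph{The weak-type Carleson theorem via wave packet estimates}, arXiv:2204.08051.

\bibitem{DO} F.~Di Plinio and Y.~Ou, \emph{A modulation invariant Carleson embedding theorem outside local $L^2$}, J. Anal. Math. \textbf{135} (2018), 675--711; arXiv:1510.06433.

\bibitem{DT} Y.~Do and C.~Thiele, \emph{$L^p$ theory for outer measures and two themes of Lennart Carleson united}, Bull. Amer. Math. Soc. \textbf{52} (2015), 249--296.

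\bibitem{FS} C.~Fefferman and E.~M.~Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{Hu} B.~Hu, \emph{Weak $L^{2/3}$ bounds for the bilinear Hilbert transform}, arXiv:2611.13598.

\bibitem{LT1} M.~Lacey and C.~Thiele, \emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. \textbf{146} (1997), 693--724.

\bibitem{LT2} M.~Lacey and C.~Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. \textbf{149} (1999), 475--496.

\bibitem{U} G.~Uraltsev, \emph{Variational Carleson embeddings into the upper 3-space}, arXiv:1610.07657.

\bibitem{UW} G.~Uraltsev and M.~Warchalski, \emph{The full range of uniform bounds for the bilinear Hilbert transform}, arXiv:2205.09851.

\end{thebibliography}

\end{document}
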